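\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}{\mathbf r}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bc}{\mathbf c}
\newcommand{\Mbip}{M_{\mathrm{bip}}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Var}{Var}
\title{Finite Kernels in Extremal Hypergraph Counting\\ at All Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
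\begin{document}
\maketitle

\begin{abstract}
We prove a finite-kernel theorem for extremal counting in every uniformity and at every density. For a fixed hypergraph $H$ and $\eps>0$, the largest number of copies of $H$ in a host with at most $n$ vertices and $m$ edges is attained, up to a factor $1-\eps$, by a blow-up of a hypergraph whose order is bounded in terms of $H$ and $\eps$ alone. No relation between $n$ and $m$ is assumed. The theorem allows several edge colours and edge sizes with separate budgets, it holds for induced copies, and it respects every host restriction that is inherited along homomorphisms.

We obtain three results on sharp constants. First, whenever the budgets grow like powers of one parameter, the extremal number has a leading constant, which is given by a variational formula and can be approximated to any precision. Second, we determine the sharp asymptotics of the maximum density of any uniform hypergraph at small edge density. For graphs three scales suffice, by a theorem of Zeng, while for $3$-graphs no fixed number does. Third, we solve the bipartite host problem of Gerbner, Nagy, Patk\'os, and Vizer asymptotically throughout its range, with an explicit formula. This determines the leading constants asked for by Zeng.
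\end{abstract}

\section{Introduction}

How many copies of a fixed graph or hypergraph $H$ can a host of prescribed size contain? For cliques the answer is the Kruskal--Katona theorem. For general $H$ the order of magnitude is well understood. Alon \cite{Alon81} found it for graphs with a given number of edges, and Friedgut and Kahn \cite{FK} found it for hypergraphs. Janson, Oleszkiewicz, and Ruci\'nski \cite{JOR} and Dudek, Polcyn, and Ruci\'nski \cite{DPR} added a bound on the number of vertices. Atserias, Grohe, and Marx \cite{AGM} allowed a separate bound for each of several relations. In each case a linear program gives the answer up to a constant factor.

Less is known about that factor and about the hosts which achieve it. For dense graph hosts, see \cite{AK,RW} for stars and \cite{Nagy,YZ} for paths. Blekherman and Patel \cite{BP} showed that threshold graphs are always asymptotically optimal among dense hosts. Zeng \cite{Zeng} extended this to very sparse graphs and proved the conjecture of Day and Sarkar \cite{DS} that three steps suffice as the edge density tends to zero. When only the number of edges is prescribed, Kuang, Sun, Wang, and Zeng \cite{KSWZ} proved that the leading constant exists for every uniform hypergraph and expressed it by a variational problem over finite hypergraphs. This confirmed a conjecture of Alon \cite{Alon86}.

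The principle behind \cite{Zeng} is that the leading term comes from a finite kernel, that is, a blow-up of a bounded pattern whose classes may have very different sizes. The sharp results there use the half-integrality of the linear program and the nested neighbourhoods of threshold graphs. Half-integrality fails for hypergraphs, as the mixed hubs of Liu and Zhao \cite{LZ} illustrate, and threshold hosts are not suited to induced copies or to restricted host classes. The leading constant was left open even for bipartite hosts. Let $\Mbip(n,m,H)$ be the largest number of embeddings of $H$ in a bipartite graph with exactly $n$ vertices and $m$ edges.

\begin{problem}[Zeng, restated from {\cite[Problem 7.1]{Zeng}}]\label{prob}
For a bipartite graph $H$ without isolated vertices, find the leading constant of $\Mbip(n,m,H)$, and the kernels attaining it, when $n\le m\le n^2/4$.
\end{problem}

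We prove that the finite-kernel principle holds in all of these settings. Fix a tuple $\br=(r_1,\dots,r_s)$ of positive integers. An \emph{$\br$-graph} $G$ has a finite vertex set and, for each colour $i\in[s]$, a family $E_i(G)$ of $r_i$-sets called edges of colour $i$. A homomorphism maps every edge onto an edge of the same colour. Let $\Emb(F,G)$ count the injective homomorphisms from $F$ to $G$. Let $\Ind(F,G)$ count those which, in every colour, map no non-edge onto an edge. The \emph{blow-up} $R[b]$ replaces each vertex $x$ of $R$ by a class of $b_x\ge1$ vertices, and each edge by all its transversals.

For $\bm\in[1,\infty)^s$, call $G$ \emph{$\bm$-bounded} if $|E_i(G)|\le m_i$ for all $i$. For $F$ without isolated vertices, define
\[
\kappa_F(\bm)=\max\Big\{\prod_{v\in V(F)}a_v\ \Big|\ a_v\ge1\text{ for all }v,\ \prod_{v\in e}a_v\le m_i\text{ for all }i\text{ and }e\in E_i(F)\Big\}.
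\]
The problem for $r$-graphs with at most $n$ vertices and $m$ edges is the case $\br=(1,r)$, $\bm=(n,m)$. Here every vertex of $F$ is declared an edge of the first colour, and host vertices without that colour are deleted.

Our first main theorem is the following.

\begin{theorem}\label{thmkernel}
For every $\br$ and $h$ there is a constant $C$ with the following property. Let $0<\eps<1$, let $\bm\in[1,\infty)^s$, and let $G$ be an $\bm$-bounded $\br$-graph. Then there are an $\br$-graph $R$ with at most $\exp\exp(C/\eps)$ vertices, a homomorphism $R\to G$, and an $\bm$-bounded blow-up $G'$ of $R$ such that
\[
\Emb(F,G')\ge\Emb(F,G)-\eps\kappa_F(\bm),\qquad \Ind(F,G')\ge\Ind(F,G)-\eps\kappa_F(\bm)
\]
for every $\br$-graph $F$ with at most $h$ vertices and no isolated vertices.
\end{theorem}

For dense hosts this follows by sampling vertices. The point is that $G$ may be arbitrarily sparse and irregular.

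Call a class $\cC$ of $\br$-graphs \emph{closed} if it contains every $\br$-graph that has a homomorphism to one of its members. Examples are all $\br$-graphs, bipartite graphs, $k$-colourable graphs, $K_t$-free graphs, and $r$-partite $r$-graphs. Let $M_\cC(\bm,H)$ be the maximum of $\Emb(H,G)$ over $\bm$-bounded $G\in\cC$.

\begin{corollary}\label{corkernel}
Let $\cC$ be closed, let $H\in\cC$ have no isolated vertices, and let $m_i\ge\max\{1,|E_i(H)|\}$ for all $i$. Then $M_\cC(\bm,H)=\Theta_H(\kappa_H(\bm))$. For every $0<\eps<1$, some $\bm$-bounded blow-up of a member of $\cC$ with at most $\exp\exp(C_H/\eps)$ vertices contains at least $(1-\eps)M_\cC(\bm,H)$ embeddings of $H$. The same holds for induced embeddings.
\end{corollary}

Next we turn to leading constants. For functions $\tau,w$ on vertices and an edge $e$, write $\tau(e)=\sum_{x\in e}\tau_x$ and $w(e)=\prod_{x\in e}w_x$. Given $\bp,\bc\in(0,\infty)^s$, let $\alpha=\alpha_\bp(H)$ be the maximum of $\sum_v\tau_v$ over $\tau\ge0$ with $\tau(e)\le p_i$ for all $i$ and $e\in E_i(H)$. A \emph{$(\bp,\bc)$-kernel} $K=(R,\tau,w)$ is an $\br$-graph $R$ with exponents $\tau_x\ge0$ and weights $w_x>0$ such that $w_x$ is an integer when $\tau_x=0$ and, for every $i$,
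\[
\tau(e)\le p_i\quad(e\in E_i(R)),\qquad \sum_{e\in E_i(R),\ \tau(e)=p_i}w(e)\le c_i .
\]
With $(x)_k$ denoting the falling factorial, its value is
\[
P_H(K)=\sum_\phi\ \prod_{\tau_x>0}w_x^{|\phi^{-1}(x)|}\prod_{\tau_x=0}(w_x)_{|\phi^{-1}(x)|},
\]
summed over the homomorphisms $\phi:H\to R$ with $\sum_v\tau_{\phi(v)}=\alpha$.

\begin{theorem}\label{thmconst}
Let $\cC$ be closed and let $H\in\cC$ have no isolated vertices. If $m_i=(c_i+o(1))n^{p_i}$ for every $i$ as $n\to\infty$, then
\[
M_\cC(\bm,H)=(\Theta+o(1))\,n^{\alpha_\bp(H)},\qquad \Theta=\sup_K P_H(K)\in(0,\infty),
\]
where $K$ ranges over the $(\bp,\bc)$-kernels with $R\in\cC$. The supremum over kernels with at most $\exp\exp(C_H/\eps)$ vertices is at least $(1-\eps)\Theta$. If $\bp,\bc$ are rational and membership in $\cC$ is decidable, then $\Theta$ is a computable number. The same holds for induced embeddings, with $P_H$ restricted to those $\phi$ that map no non-edge onto an edge.
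\end{theorem}

For one colour, unrestricted hosts and non-induced copies, the existence of this limit is the theorem of \cite{KSWZ}. Theorem~\ref{thmconst} also gives the sharp form of the estimates in \cite{JOR,DPR}, and it gives a limit in the edge inducibility problem of \cite{CCLY} for every graph and uniform hypergraph without isolated vertices.

In the densest sparse range the constant does not depend on the exponent. Let $H$ be an $r$-graph with fractional matching number $\nu^*$. A \emph{sparse kernel} is an $r$-graph $R$ with exponents $\sigma_x\in[0,1]$ and weights $w_x>0$ such that $\sigma(e)\ge1$ for every edge,
\[
\sum_{\sigma_x=0}w_x\le1,\qquad\text{and}\qquad r!\sum_{\sigma(e)=1}w(e)\le1 .
\]
Let $C_S(H)$ be the supremum, over sparse kernels, of $\sum_\phi\prod_vw_{\phi(v)}$, summed over the homomorphisms $\phi:H\to R$ with $\sum_v\sigma_{\phi(v)}=\nu^*$. Let $\cM_H(\beta)$ be the supremum of the homomorphism density $t(H,W)$ over symmetric measurable $W:[0,1]^r\to[0,1]$ with $\int W\le\beta$.

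\begin{theorem}\label{thmsparse}
Let $H$ be an $r$-graph with $h$ vertices, none isolated. Then $0<C_S(H)<\infty$. If $m/n^{r-1}\to\infty$ and $\beta=r!\,m/n^r\to0$, then the maximum number of embeddings of $H$ in an $r$-graph with at most $n$ vertices and $m$ edges is $(C_S(H)+o(1))n^h\beta^{\nu^*}$. Moreover,
\[
\cM_H(\beta)=(C_S(H)+o(1))\,\beta^{\nu^*}\qquad\text{as }\beta\to0.
\]
\end{theorem}

For $r=2$, Zeng \cite{Zeng} identified this constant with that of a three-step threshold graphon. In Section~\ref{secex} we compute $C_S$ for a family of $3$-graphs which need arbitrarily many steps.

We now return to bipartite hosts, where the kernels can be found explicitly. Gerbner, Nagy, Patk\'os, and Vizer \cite{GNPV} conjectured that the quasi-complete bipartite graph is asymptotically optimal when $m=\omega(n)$. Zeng \cite{Zeng} disproved this and found the order of magnitude. Let $L(a,b,a_0,b_0)$ be the bipartite graph with parts of sizes $a$ and $b$ in which $a_0$ vertices of the first part and $b_0$ vertices of the second are joined to the whole opposite part, with no other edges. The number of homomorphisms from $H$ to it is
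\[
Q_H(a,b,a_0,b_0)=\sum_{(X,Y)}\sum_{Z}a_0^{|X\cap Z|}(a-a_0)^{|X\setminus Z|}\,b_0^{|Y\cap Z|}(b-b_0)^{|Y\setminus Z|},
\]
where $(X,Y)$ runs over the ordered bipartitions of $H$ and $Z$ over its vertex covers. Let $\Lambda_H(n,m)$ be the maximum of $Q_H$ over real $0\le a_0\le a$ and $0\le b_0\le b$ with $a+b=n$ and $a_0b+b_0a-a_0b_0=m$. With $\nu$ the matching number of $H$, define
\[
C_B(H)=\max_{0\le x,y\le1}\ \sum_{(X,Y)}x^{|X|-\nu}(1-x)^{|Y|-\nu}\sum_{|Z|=\nu}y^{|X\cap Z|}(1-y)^{|Y\cap Z|}.
\]

\begin{theorem}\label{thmbip}
Let $H$ be a bipartite graph with $h$ vertices, none isolated, and let $n\le m\le n^2/4$. Then $\kappa_H(n,m)=m^\nu n^{h-2\nu}$, and the following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item If $m/n\to\infty$, then $\Mbip(n,m,H)=(1+o(1))\Lambda_H(n,m)$.
\item If $m/n\to\infty$ and $m/n^2\to0$, then $\Mbip(n,m,H)/\kappa_H(n,m)\to C_B(H)$.
\item If $m/n\to c<\infty$, then $\Mbip(n,m,H)/\kappa_H(n,m)\to c^{-\nu}\Theta$, where $\Theta$ is the constant of Theorem~\ref{thmconst} for bipartite hosts, $\bp=(1,1)$ and $\bc=(1,c)$.
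\end{enumerate}
\end{theorem}

This gives every leading constant in Problem~\ref{prob}, and an extremal kernel with at most four classes whenever $m=\omega(n)$.

\subsection{The block mechanism}

A natural attempt at Theorem~\ref{thmkernel} is to sample vertices with probability proportional to their degrees and blow up the sample. This already fails when $G$ is a perfect matching, since the sample spans no edge. In that case one should sample whole edges and replace each by a complete bipartite graph. In general an edge of $G$ has to be split into \emph{blocks}. Different blocks behave almost independently, while the vertices inside a block are strongly dependent.

The proof has three steps. First, we attach a set function to each embedding and show that it is nearly submodular for all but a few embeddings. Second, we split this function into connected pieces, which are the blocks. All embeddings for which an edge of $G$ is expensive split that edge in the same way, so it is paid for only once. Third, we sample blocks and replace each sampled block by a box. Its side lengths are chosen so that every edge cutting through a block becomes negligibly cheap.

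Several ingredients have earlier sources. The first step is a pointwise form of the entropy proof of Shearer's inequality \cite{CGFS,FK}, and is related to the stability results of \cite{EFKY}. The pieces are an approximate version of the components of a submodular function \cite{Cun}. The choice of a gap by pigeonholing plays the role of the synchronization lemmas of \cite{Zeng}. The side lengths are Shapley values, and Lemma~\ref{lemsides} is a strict, approximate form of Shapley's theorem on convex games \cite{Shapley}. The sampling is importance sampling, as used for sparsifiers in \cite{BK}.

\medskip
Section~\ref{secprelim} contains notation and three elementary lemmas. Section~\ref{secblocks} constructs the blocks, and Section~\ref{seckernel} uses them to prove Theorem~\ref{thmkernel}. Theorems~\ref{thmconst} and~\ref{thmsparse} are deduced in Section~\ref{secconst}, and Theorem~\ref{thmbip} is proved in Section~\ref{secbip}. Section~\ref{secex} gives examples and an open problem.

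\section{Preliminaries}\label{secprelim}

\subsection{Notation}

In Sections~\ref{secprelim}--\ref{seckernel} we fix $\br$ and $h$, put $r=\max_ir_i$, and assume $h\ge r$. Implicit constants depend only on $\br$ and $h$. Let $\cF$ contain one copy of each nonempty $\br$-graph with at most $h$ vertices and no isolated vertices. An edge always carries its colour, and a subscript $e$ stands for the colour of $e$, as in $m_e$.

For a set function $f$ and distinct $u,v\notin U$, write
\[
f(v\mid U)=f(U+v)-f(U),\qquad \partial_{uv}f(U)=f(v\mid U)-f(v\mid U+u).
\]
The second expression is symmetric in $u$ and $v$.

\subsection{Linear programs and limits}

\begin{lemma}\label{lemdual}
For each $F\in\cF$ there is a finite set of vectors $\lambda\ge0$ on $E(F)$, each satisfying $\sum_{e\ni v}\lambda_e\ge1$ for all $v$, such that for every $\bm$ the number $\kappa_F(\bm)$ is the minimum of $\prod_em_e^{\lambda_e}$ over this set.
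\end{lemma}

\begin{proof}
Take logarithms and apply linear programming duality. The dual optimum is attained at a vertex of the polyhedron of fractional edge covers, and this polyhedron does not depend on $\bm$.
\end{proof}

\begin{lemma}\label{lemlower}
If $F\in\cF$ and $m_i\ge\max\{1,|E_i(F)|\}$ for all $i$, then some $\bm$-bounded blow-up of $F$ contains $\Omega(\kappa_F(\bm))$ induced embeddings of $F$.
\end{lemma}

\begin{proof}
Let $(a_v)$ attain $\kappa_F(\bm)$, let $\eta=1/\sum_i|E_i(F)|$, and put $b_v=\max\{1,\lfloor\eta a_v\rfloor\}$. Each edge $e$ has $b(e)\le\max\{1,\eta m_e\}$, so $F[b]$ is $\bm$-bounded. Choosing one vertex from each class gives $\prod_vb_v\ge(\eta/2)^h\kappa_F(\bm)$ induced embeddings.
\end{proof}

The next lemma extracts exact exponents from a sequence of class sizes.

\begin{lemma}\label{lemlimit}
Let $\mathcal L$ be a finite set of linear forms on $\mathbb R^d$, each bounded above on a sequence $y^{(j)}$. After passing to a subsequence, there are $u,\omega\in\mathbb R^d$ such that every $f\in\mathcal L$ satisfies either
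\[
f(u)=0\ \text{ and }\ f(y^{(j)})\to f(\omega),\qquad\text{or}\qquad f(u)<0\ \text{ and }\ f(y^{(j)})\to-\infty .
\]
Any multiple of $u$ may be added to $\omega$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which each form converges or tends to $-\infty$. Let $X$ be the common kernel of the convergent forms and let $X'$ be a complement. Write $y^{(j)}=u^{(j)}+\omega^{(j)}$ with $u^{(j)}\in X$ and $\omega^{(j)}\in X'$. The convergent forms separate the points of $X'$, so $\omega^{(j)}$ has a limit $\omega$. The other forms tend to $-\infty$ on $u^{(j)}$, so $u=u^{(j)}$ works for large $j$.
\end{proof}

\section{Blocks}\label{secblocks}

In this section $G$ is an $\br$-graph with $|E_i(G)|=m_i\ge1$ for every $i$. For each $F\in\cF$ write $\kappa_F=\kappa_F(\bm)$, and fix a minimizer $\lambda$ in Lemma~\ref{lemdual}. Call an edge $e$ of $F$ \emph{positive} if $\lambda_e>0$. Every vertex lies in a positive edge, and $1/\lambda_e=O(1)$ for positive edges.

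\subsection{Typical embeddings}

For $A\subseteq V(G)$, let $d_i(A)$ be the number of edges of colour $i$ containing $A$, and define
\[
\ell_i(A)=\log\frac{m_i}{d_i(A)}\in[0,\infty],\qquad \ell(A)=\min_i\ell_i(A).
\]
These functions are nondecreasing and vanish on $\emptyset$, and $\ell_i(A)=\log m_i$ for an edge $A$ of colour $i$. Double counting gives
\begin{equation}\label{eqsum}
\sum_{x\notin A}d_i(A+x)\le r\,d_i(A),\qquad \sum_{A\subseteq V(G)}e^{-\ell(A)}\le s2^r .
\end{equation}

When an embedding $\phi$ of $F$ in $G$ is fixed, we identify $F$ with its image. Define
\[
g(U)=g_\phi(U)=\sum_{e\in E(F)}\lambda_e\,\ell_e(e\cap U)\qquad(U\subseteq V(F)).
\]
Then $g$ is nondecreasing, $g(\emptyset)=0$, and $g(V(F))=\log\kappa_F$. For $v\notin U$, let $\mu(v,U)$ be the least value of $\ell_e(v\mid e\cap U)$ over positive edges $e\ni v$. These values are nonnegative and $\sum_{e\ni v}\lambda_e\ge1$. Hence every positive edge $e\ni v$ satisfies
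\begin{equation}\label{eqmu}
g(v\mid U)\ \ge\ \mu(v,U)+\lambda_e\big(\ell_e(v\mid e\cap U)-\mu(v,U)\big)\ \ge\ \mu(v,U).
\end{equation}

For $M\ge1$, call $\phi$ \emph{$M$-typical} if
\[
g(v\mid U)\le \ell_i(v\mid W)+M
\]
whenever $W\subseteq U\subseteq V(F)$, $v\in V(F)\setminus U$, and $i$ is a colour with $d_i(W+v)>0$.

\begin{lemma}\label{lemtypical}
We have $\Emb(F,G)=O(\kappa_F)$, and only $O(e^{-M}\kappa_F)$ embeddings are not $M$-typical.
\end{lemma}

\begin{proof}
Order $V(F)$ as $v_1,v_2,\dots$ and put $U_j=\{v_1,\dots,v_j\}$. Every embedding $\phi$ satisfies
\[
\kappa_F^{-1}=\prod_j e^{-g_\phi(v_j\mid U_{j-1})},
\]
and \eqref{eqmu} bounds the $j$th factor by
\[
\sum_{e\ni v_j}\frac{d_e(\phi(e\cap U_j))}{d_e(\phi(e\cap U_{j-1}))}.
\]
We read $0/0$ as $0$. This bound depends only on the restriction of $\phi$ to $U_j$. By \eqref{eqsum}, its sum over all choices of $\phi(v_j)\notin\phi(U_{j-1})$ is $O(1)$. Summing over the images of the vertices from last to first gives $\Emb(F,G)/\kappa_F=O(1)$.

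Now fix one of the $O(1)$ tuples $(W,U,v,i)$ and count the embeddings for which it violates typicality. Use an order that begins with $U$ and continues with $v$. The factor at $v$ is at most $e^{-M}d_i(\phi(W+v))/d_i(\phi(W))$, whose sum over $\phi(v)$ is at most $re^{-M}$. The same summation gives $O(e^{-M}\kappa_F)$.
\end{proof}

\begin{lemma}\label{lemsub}
Every $M$-typical embedding has the following properties.
\begin{enumerate}[(i)]
\item $\partial_{uv}g(U)\ge-M$ for all $u,v,U$.
\item If a positive edge contains exactly one of $u,v$, then $\partial_{uv}g(U)=O(M)$ for all $U$.
\item Every edge $e$ of $F$ has $g(e)\le\log m_e+O(M)$.
\item If $e$ is positive or $g(e)\ge\log m_e-M$, then $g(e)=\log m_e+O(M)$, and $\ell(U)=g(U)+O(M)$ for all $U\subseteq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $W=e\cap U$ for the edge $e$ attaining $\mu(v,U)$. Typicality shows that both $g(v\mid U)$ and $g(v\mid U+u)$ are at most $\mu(v,U)+M$. With \eqref{eqmu} this gives (i). It also gives
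\begin{equation}\label{eqpos}
g(v\mid U)=\ell_e(v\mid e\cap U)+O(M)\qquad\text{for every positive }e\ni v.
\end{equation}
If $u\notin e$, adding $u$ to $U$ does not change the main term in \eqref{eqpos}. This proves (ii).

Let $U\subseteq e$. Add the vertices of $e$ one at a time, beginning with those of $U$, and apply typicality with $W$ equal to the set added so far. Using a colour that attains $\ell(U)$ for the vertices of $U$, and the colour of $e$ for the others, we get
\[
g(U)\le\ell(U)+rM,\qquad g(e)-g(U)\le\log m_e-\ell_e(U)+rM .
\]
The second inequality with $U=\emptyset$ is (iii). If $e$ is positive, summing \eqref{eqpos} gives $g(e)=\log m_e+O(M)$. So under either hypothesis of (iv), the second inequality yields $\ell(U)\le\ell_e(U)\le g(U)+O(M)$. Together with the first inequality this proves (iv).
\end{proof}

\subsection{Choosing a gap}

Let $B$ be a large constant, to be fixed in Section~\ref{seckernel}, and put $N=BM$. The implicit constants below do not depend on $B$. Call an embedding \emph{good} if it is $M$-typical and none of the numbers $\partial_{uv}g(U)$ and $\log m_e-g(e)$ lies in $(M,N]$.

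\begin{lemma}\label{lemgap}
For $0<\eps\le1/4$ there is $M$ with $\log(1/\eps)\le M\le B^{O(1/\eps)}$ such that no $\log m_i$ lies in $(M,N]$, and, for every $F\in\cF$, all but at most $\eps\kappa_F$ embeddings of $F$ are good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemtypical}, choose $M_0\ge\log(1/\eps)$ with $M_0=\log(1/\eps)+O(1)$ so that at most $\eps\kappa_F/2$ embeddings of each $F$ are not $M_0$-typical. Give each embedding of $F$ mass $1/\kappa_F$. The total mass over all $F\in\cF$ is $O(1)$.

The intervals $(B^jM_0,B^{j+1}M_0]$, $j\ge0$, are disjoint, and each embedding has $O(1)$ numbers that must avoid the chosen interval. So only $O(1/\eps)$ intervals are hit by embeddings of total mass above $\eps/2$. At most $s$ intervals contain some $\log m_i$. Take $M=B^jM_0$ for the first remaining $j$.
\end{proof}

Fix this $M$. For a good embedding, every $\partial_{uv}g(U)$ lies in $[-M,M]$ or exceeds $N$. Join $u,v\in V(F)$ if $\partial_{uv}g(U)>N$ for some $U$, and call the components of the resulting graph the \emph{blocks} of the embedding. An edge $e$ of $F$ is \emph{tight} if it is a union of blocks and $g(e)\ge\log m_e-M$. Otherwise it is \emph{loose}.

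We also need a partition that depends only on $G$. For an edge $A$ of $G$, join $x,y\in A$ if $\partial_{xy}\ell(U)>N/2$ for some $U\subseteq A\setminus\{x,y\}$. Let $\cP(A)$ be the set of components of this graph.

\begin{lemma}\label{lemblocks}
If $B$ is large enough, every good embedding has the following properties, where $S$ ranges over its blocks.
\begin{enumerate}[(i)]
\item $g(U)=\sum_Sg(U\cap S)+O(M)$ for all $U$. If $u,v\in S$ are joined, then $\partial_{uv}g(U)>N$ for some $U\subseteq S$.
\item $|S|\le r$, and $\ell(U)=g(U)+O(M)$ for all $U\subseteq S$. Hence $\sum_S\ell(S)=\log\kappa_F+O(M)$.
\item If $e$ is tight, then the blocks inside $e$ are the members of $\cP(e)$, and $\sum_{S\subseteq e}\ell(S)=\log m_e+O(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in S$ and $u\notin S$, then $|\partial_{uv}g(U)|\le M$ for all $U$. Removing the elements of $U\setminus S$ one at a time gives $g(v\mid U)=g(v\mid U\cap S)+O(M)$. Summing such increments proves the first part of (i). For $u,v\in S$ it also gives $\partial_{uv}g(U)=\partial_{uv}g(U\cap S)+O(M)$. If the left side exceeds $N$, then $\partial_{uv}g(U\cap S)$ exceeds $M$, and therefore exceeds $N$.

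By Lemma~\ref{lemsub}(ii), joined vertices lie in the same positive edges. So each block lies inside a positive edge, and (ii) follows from Lemma~\ref{lemsub}(iv) and (i).

Let $e$ be tight. On subsets of $e$ we have $\ell=g+O(M)$, so there $\partial_{uv}\ell(U)>N/2$ if and only if $\partial_{uv}g(U)>N$. Since $e$ is a union of blocks, (i) shows that the two graphs on $e$ coincide. The last assertion follows from (i), (ii) and Lemma~\ref{lemsub}(iv).
\end{proof}

\subsection{Side lengths}

For a block $S\subseteq V(G)$ and $x\in S$, let $z(x,S)$ be the average, over all orderings of $S$, of $\ell(x\mid U)$, where $U$ is the set of predecessors of $x$. This number depends only on $G$, $S$ and $x$. We have
\[
z(x,S)\ge0,\qquad \sum_{x\in S}z(x,S)=\ell(S).
\]
Put $N'=N/(2\,r!)$. For a good embedding, $S_v$ denotes the block containing $v$.

\begin{lemma}\label{lemsides}
If $B$ is large enough, every good embedding has the following properties.
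\begin{enumerate}[(i)]
\item If $|S_v|\ge2$, then $z(v,S_v)\ge N'$.
\item If $e$ is loose, then $\sum_{v\in e}z(v,S_v)\le\log m_e-N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for a block $S$ and $\emptyset\ne U\subsetneq S$,
\begin{equation}\label{eqcore}
\sum_{v\in U}z(v,S)\le g(U)-N/r!+O(M).
\end{equation}
By Lemma~\ref{lemblocks}(ii) we may replace $\ell$ by $g$ in the definition of $z$. For an ordering of $S$, let $W_v$ be the set of predecessors of $v$. Then
\[
g(U)-\sum_{v\in U}g(v\mid W_v)=\sum_{v\in U}\big(g(v\mid W_v\cap U)-g(v\mid W_v)\big).
\]
Each summand is a sum of at most $r$ terms of the form $\partial_{uv}g(\cdot)$, so it is at least $-rM$.

Since $S$ is connected, Lemma~\ref{lemblocks}(i) gives $v\in U$, $u\in S\setminus U$ and $W\subseteq S$ with $\partial_{uv}g(W)>N$. For an ordering that begins with $W,u,v$, the summand at $v$ equals
\[
g(v\mid W\cap U)-g(v\mid W)+\partial_{uv}g(W)\ge N-rM .
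\]
Averaging over the at most $r!$ orderings proves \eqref{eqcore}.

For (i), apply \eqref{eqcore} with $S=S_v$ and $U=S-v$. Since $g$ is nondecreasing,
\[
z(v,S)\ge g(S)-g(S-v)+N/r!-O(M)\ge N'.
\]
For (ii), suppose first that $e$ is a union of blocks. Then $\log m_e-g(e)$ exceeds $M$, hence exceeds $N$, and the sum in (ii) equals $g(e)+O(M)$. Otherwise $e$ cuts through some block. Then \eqref{eqcore} and Lemma~\ref{lemblocks} bound the sum by $g(e)-N/r!+O(M)$, and Lemma~\ref{lemsub}(iii) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thmkernel}}\label{seckernel}

Colours that do not occur in $G$ can be discarded, along with every $F$ that uses them. Since $\kappa_F$ is monotone in $\bm$, we may then assume $m_i=|E_i(G)|$. It suffices to obtain errors $O(\eps)\kappa_F$ for $\eps\le1/4$.

We choose a large constant $D$, and then choose $B$ large in terms of $D$. Both depend only on $\br$ and $h$. Take $M$ from Lemma~\ref{lemgap} and put $T=e^{DM}$. We have $T\ge e^M\ge1/\eps$, and we may assume $N'>2\log T$.

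Let $\cB$ be the family of subsets of $V(G)$ that are blocks of some good embedding of some $F\in\cF$. Call $S\in\cB$ \emph{small} if $e^{\ell(S)}\le T^2$, and \emph{large} otherwise. Small blocks are singletons by Lemma~\ref{lemsides}(i). Keep each $S\in\cB$ independently with probability
\[
\pi_S=\begin{cases}1,&S\text{ small},\\ Te^{-\ell(S)},&S\text{ large}.\end{cases}
\]
Put $\xi_S=1/\pi_S$ if $S$ is kept, and $\xi_S=0$ otherwise.

\begin{claim}\label{claimvar}
Let $K>0$, and let $\mathcal A$ be a family of subsets of $\cB$, each of size at most $h$ and each repeated $O(1)$ times. Suppose that $\sum_{S\in I}\ell(S)\le\log K+O(M)$ for every $I\in\mathcal A$. Then $Y=\sum_{I\in\mathcal A}\prod_{S\in I}\xi_S$ has mean $|\mathcal A|$, and $\Var Y\le e^{O(M)}K^2/T$.
\end{claim}

\begin{proof}
The mean follows from independence. The terms of $I$ and $J$ are independent unless $I\cap J$ contains a large block. In that case their covariance is at most
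\[
\prod_{S\in I\cap J}\pi_S^{-1}
\le e^{O(M)}K^2\prod_{S\in I}e^{-\ell(S)}\prod_{S\in J}e^{-\ell(S)}\prod_{S\in I\cap J}\pi_S^{-1}
\le \frac{e^{O(M)}K^2}{T}\prod_{S\in I\cup J}e^{-\ell(S)}.
\]
Here we used that $e^{-\ell(S)}/\pi_S$ is at most $1$ for small blocks and equals $1/T$ for large ones. Each union $I\cup J$ arises from $O(1)$ pairs and has at most $2h$ members. By \eqref{eqsum}, the last product sums to $O(1)$.
\end{proof}

We apply the claim to three kinds of sums, whose hypotheses follow from Lemma~\ref{lemblocks}.
\begin{itemize}
\item $Y_F$ has one term $\prod_S\xi_S$ for each good embedding of $F$, the product being over its blocks. Here $K=\kappa_F$.
\item $Y'_F$ is defined in the same way from the good induced embeddings.
\item $Z_i$ has one term $\prod_{S\in\cP(A)}\xi_S$ for each $A\in E_i(G)$ that is a tight edge of colour $i$ in some good embedding. Here $K=m_i$, and the mean is at most $m_i$.
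\end{itemize}
Since $1/\eps\le e^M$, Chebyshev's inequality shows that each of these $O(1)$ sums deviates from its mean by more than $\eps K/2$ with probability at most $e^{(O(1)-D)M}$. The expected number of kept blocks is at most $T^2\sum_Se^{-\ell(S)}=O(T^2)$. So, for large $D$, we can fix an outcome in which every sum is within $\eps K/2$ of its mean and $O(T^2)$ blocks are kept.

\medskip\noindent\emph{The pattern.}
The vertices of $R$ are the pairs $(x,S)$ with $S$ kept and $x\in S$. Thus
\[
|V(R)|=O(T^2)\le\exp\exp(O(1/\eps)),
\]
now that $D$ and $B$ are fixed. Say that a good embedding \emph{survives} if all its blocks are kept. For every surviving embedding and each of its edges $e$, put $\{(v,S_v):v\in e\}$ into $R$ with the colour of $e$. The map $(x,S)\mapsto x$ is then a homomorphism $R\to G$.

\medskip\noindent\emph{The class sizes.}
Put $b(x,S)=1$ if $S$ is small, and
\[
b(x,S)=\big\lfloor(1-\eps)e^{z(x,S)}T^{-1/|S|}\big\rfloor
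\]
if $S$ is large. For a large block we have $e^{z(x,S)}\ge T^2$, by definition if $|S|=1$ and by Lemma~\ref{lemsides}(i) otherwise. So $e^{z(x,S)}T^{-1/|S|}\ge1/\eps$, and rounding costs little. Every kept large block satisfies
\begin{equation}\label{eqbox}
(1-2\eps)^{|S|}\,\xi_S\le\prod_{x\in S}b(x,S)\le(1-\eps)\,\xi_S .
\end{equation}
In all cases $1\le b(x,S)\le e^{z(x,S)}$. Let $G'=R[b]$.

\medskip\noindent\emph{The budgets.}
Fix a colour $i$. By Lemma~\ref{lemblocks}(iii), an edge of $R$ that comes from a tight edge $A$ is $\{(x,S):S\in\cP(A),\ x\in S\}$. In particular it is determined by $A$. By Lemma~\ref{lemsides}(ii), an edge of $R$ that comes from a loose edge produces at most $m_ie^{-N'}$ edges of $G'$. Lemma~\ref{lemgap} leaves two cases.

Suppose that $\log m_i\le M$. There are no loose edges of colour $i$, because $z\ge0$ and $\log m_i<N'$. Every block $S$ inside a tight edge of colour $i$ has $\ell(S)\le\log m_i\le M$, so it is small. Each $A\in E_i(G)$ therefore produces at most one edge of $G'$, and $|E_i(G')|\le m_i$.

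Suppose that $\log m_i>N$. The blocks of a tight edge of colour $i$ satisfy $\sum_S\ell(S)\ge N-O(M)>2r\log T$, so one of them is large. By \eqref{eqbox},
\[
|E_i(G')|\le(1-\eps)Z_i+|V(R)|^rm_ie^{-N'}\le(1-\eps)(1+\eps/2)m_i+\eps m_i/2\le m_i .
\]
The middle step holds for large $B$, since $|V(R)|^r=e^{O(DM)}$ and $N'=BM/(2\,r!)$. Thus $G'$ is $\bm$-bounded.

\medskip\noindent\emph{The counts.}
Let $\phi$ be a surviving embedding of $F$. Choosing a vertex in the class of $(v,S_v)$ for each $v$ gives an embedding of $F$ in $G'$. By \eqref{eqbox}, there are at least $(1-2\eps)^h\prod_S\xi_S$ such choices. All of them project to $\phi$ under $G'\to R\to G$, so different $\phi$ give different embeddings. Therefore
\[
\Emb(F,G')\ge(1-2\eps)^hY_F\ge\Emb(F,G)-O(\eps)\kappa_F,
\]
by Lemmas~\ref{lemtypical} and~\ref{lemgap}. If $\phi$ is induced, then so are its lifts, because every edge of $G'$ projects onto an edge of $G$ of the same colour. The same estimate with $Y'_F$ gives the induced statement. \qed

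\begin{proof}[Proof of Corollary~\ref{corkernel}]
The order of magnitude follows from Lemmas~\ref{lemlower} and~\ref{lemtypical}, since blow-ups of $H$ lie in $\cC$. Apply Theorem~\ref{thmkernel} to an extremal $G$, with a small constant multiple of $\eps$. Both $R$ and $G'$ have homomorphisms to $G$, so they lie in $\cC$.
\end{proof}

\section{Proof of Theorems~\ref{thmconst} and~\ref{thmsparse}}\label{secconst}

Write $h=|V(H)|$. Both proofs use the identity
\begin{equation}\label{eqblow}
\Emb(H,R[b])=\sum_{\phi:H\to R}\ \prod_{x\in V(R)}(b_x)_{|\phi^{-1}(x)|},
\end{equation}
where $\phi$ runs over homomorphisms. For $\Ind(H,R[b])$, the sum is restricted to those $\phi$ that map no non-edge onto an edge. The induced case needs no other change.

\begin{proof}[Proof of Theorem~\ref{thmconst}]
Lemma~\ref{lemdual} shows that $\kappa_H(\bm)$ has order $n^\alpha$. By Corollary~\ref{corkernel}, the ratio $\rho_n=M_\cC(\bm,H)/n^\alpha$ is eventually bounded above and away from zero.

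Let $K$ be a kernel with $R\in\cC$ and let $0<\eta<1$. Put $b_x=w_x$ if $\tau_x=0$, and $b_x=\lfloor(1-\eta)w_xn^{\tau_x}\rfloor$ otherwise. An edge with $\tau(e)=p_i$ contains a vertex of positive exponent. So $R[b]$ has at most $((1-\eta)c_i+o(1))n^{p_i}$ edges of colour $i$, and it is $\bm$-bounded for large $n$. By \eqref{eqblow}, $\liminf\rho_n\ge(1-\eta)^hP_H(K)$. Hence $\liminf\rho_n\ge\Theta$.

For the converse, take a sequence along which $\rho_n$ tends to its upper limit, and apply Corollary~\ref{corkernel}. On a subsequence the pattern $R$ is fixed. Let $b_x$ be the class sizes, and put $y_0=\log n$ and $y_x=\log b_x$. The linear forms
\[
-y_0,\qquad -y_x,\qquad \sum_{x\in e}y_x-p_ey_0\quad(e\in E(R)),\qquad \sum_vy_{\phi(v)}-\alpha y_0\quad(\phi:H\to R)
\]
are bounded above. For the last family, this holds because $(b_{\phi(v)})_v$ is feasible for $\kappa_H(\bm)$.

Apply Lemma~\ref{lemlimit}. Since $y_0\to\infty$, we may arrange $u_0=1$ and $\omega_0=0$. Put $\tau_x=u_x\ge0$ and $w_x=e^{\omega_x}$. The lemma gives the following.
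\begin{itemize}
\item If $\tau_x=0$, then eventually $b_x=w_x$. Otherwise $b_x\to\infty$.
\item Every edge has $\tau(e)\le p_e$, and $b(e)/n^{p_e}\to w(e)$ in the case of equality.
\item The ratio $\prod_vb_{\phi(v)}/n^\alpha$ tends to $\prod_vw_{\phi(v)}$ if $\sum_v\tau_{\phi(v)}=\alpha$, and to $0$ otherwise.
\end{itemize}
So $K=(R,\tau,w)$ is a $(\bp,\bc)$-kernel, and \eqref{eqblow} gives $P_H(K)\ge(1-\eps)\limsup\rho_n$. As $R$ has at most $\exp\exp(C_H/\eps)$ vertices, this proves the limit formula and the bound on the kernel size.

It remains to compute $\Theta$ to a given precision. All constants above are effective, so it suffices to treat finitely many patterns $R$. For a large integer $J$, allow $w_x$ to range over $\{1,\dots,J\}\cup[J,\infty)$ when $\tau_x=0$. Rounding such weights down preserves the constraints and changes $P_H$ by a factor $1-O_H(1/J)$. After this relaxation, the existence of a kernel on $R$ with value above a given rational is a first-order statement about the real field. It is decidable by Tarski's theorem \cite{Tarski}, and bisection gives the required approximation.
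\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsparse}]
Let $\rho_n$ be the extremal number divided by $n^h\beta^{\nu^*}$, and let $\lambda$ be a maximum fractional matching of $H$. Every vector $(a_v)$ feasible for $\kappa_H(n,m)$ satisfies
\begin{equation}\label{eqmatch}
\prod_v\frac{a_v}{n}\le\prod_e\Big(\prod_{v\in e}\frac{a_v}{n}\Big)^{\lambda_e}\le\beta^{\nu^*}.
\end{equation}
Thus $\rho_n$ is bounded. Given a sparse kernel, put $b_x=\lfloor(1-\eta)w_xn\beta^{\sigma_x}\rfloor$. These sizes tend to infinity because $n\beta\to\infty$, and $R[b]$ eventually has at most $n$ vertices and $m$ edges. By \eqref{eqblow}, $\liminf\rho_n\ge C_S(H)$. Taking $R=H$, a minimum fractional vertex cover as $\sigma$, and small weights shows that $C_S(H)>0$.

For the converse, use Corollary~\ref{corkernel} as before, now with $y_0=\log\beta$ and $y_x=\log(b_x/n)$. The forms
\[
y_0,\qquad y_x,\qquad \sum_{x\in e}y_x-y_0,\qquad \sum_vy_{\phi(v)}-\nu^*y_0
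\]
are bounded above, the last by \eqref{eqmatch}. In Lemma~\ref{lemlimit} arrange $u_0=-1$ and $\omega_0=0$, and put $\sigma_x=-u_x\ge0$ and $w_x=e^{\omega_x}$. Then $\sigma(e)\ge1$ for every edge. The bounds on the numbers of vertices and edges pass in the limit to the two weight constraints of a sparse kernel.

Only homomorphisms with $\sum_v\sigma_{\phi(v)}=\nu^*$ contribute to the limit of \eqref{eqblow} divided by $n^h\beta^{\nu^*}$. For these, $\sigma\circ\phi$ is a minimum fractional vertex cover, so its values are at most $1$. Deleting the vertices with $\sigma_x>1$ leaves a sparse kernel of value at least $(1-\eps)\limsup\rho_n$. Hence $\rho_n\to C_S(H)$.

The lower bound for $\cM_H(\beta)$ follows from the step function of an extremal $r$-graph on $\lceil\beta^{-2}\rceil$ vertices. For the upper bound, take $W$ with $\int W\le\beta$. The edge density and the $H$-density of the $W$-random $r$-graph on $n$ vertices converge in probability to $\int W$ and $t(H,W)$. So for large $n$ there is an $r$-graph with at most $(1+\beta)\beta n^r/r!$ edges and at least $(t(H,W)-\beta^{\nu^*+1})n^h$ embeddings of $H$. Now apply the first part.
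\end{proof}

\section{Proof of Theorem~\ref{thmbip}}\label{secbip}

The main step is an exact inequality, valid at every density.

\begin{lemma}\label{lemL}
Let $G$ be a bipartite graph with parts of sizes $a,b$ and with $m$ edges. There are real numbers $0\le a_0\le a$ and $0\le b_0\le b$ with $a_0b+b_0a-a_0b_0=m$ such that $\hom(H,G)\le Q_H(a,b,a_0,b_0)$.
\end{lemma}

\begin{proof}
For $W\subseteq[0,a]\times[0,b]$, let $f(W)$ be the sum over ordered bipartitions $(X,Y)$ of $H$ of the volume of the set of points in $[0,a]^X\times[0,b]^Y$ that send every edge into $W$. Representing the edges of $G$ by unit squares gives $f=\hom(H,G)$.

With $A$ the first part of $G$, the term of $(X,Y)$ equals
\[
\sum_{\psi:X\to A}\ \prod_{v\in Y}\Big|\bigcap_{u\in N_H(v)}N_G(\psi(u))\Big| .
\]
Replace each neighbourhood $N_G(x)$, $x\in A$, by an initial segment of the same size, as in \cite{AK}. No intersection becomes smaller. After sorting $A$ we obtain a staircase
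\[
W=\bigcup_{i=1}^k[0,x_i]\times[0,y_i],\qquad 0<x_1<\dots<x_k\le a,\quad b\ge y_1>\dots>y_k>0,
\]
of area $m$ with $f(W)\ge\hom(H,G)$. Among all staircases with real coordinates and these two properties, choose one with the fewest \emph{interior} corners, meaning corners with $x_i<a$ and $y_i<b$.

Suppose that corner $i$ is interior. Put $x_0=0$, $x_{k+1}=a$, $y_0=b$ and $y_{k+1}=0$, and let $I=(x_{i-1},x_{i+1}]$ and $J=(y_{i+1},y_{i-1}]$. Inside $I\times J$, the set $W$ is a rectangle with sides $\xi=x_i-x_{i-1}<|I|$ and $\zeta=y_i-y_{i+1}<|J|$. Up to null sets, all points of $I$ have the same neighbours outside $J$, and all points of $J$ have the same neighbours outside $I$.

Let $W_\theta$ arise by changing the sides of this rectangle to $\xi e^\theta$ and $\zeta e^{-\theta}$, for $\theta$ in the largest interval on which it still fits in $I\times J$. This is a staircase of area $m$. Fix which vertices of $H$ are sent to $I$ and to $J$, and fix the positions of all other vertices. A vertex sent to $I$ must lie in the first $\xi e^\theta$ of $I$ if it has a neighbour sent to $J$, and otherwise its position in $I$ is free. The same holds for $J$. Hence
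\[
f(W_\theta)=\sum_{p,q}c_{p,q}(\xi e^\theta)^p(\zeta e^{-\theta})^q
\]
with constants $c_{p,q}\ge0$. This function is convex in $\theta$, so its value at one endpoint of the interval is at least $f(W)$. At that endpoint, corner $i$ merges with a neighbouring corner or reaches a far side of $[0,a]\times[0,b]$. This reduces the number of interior corners, a contradiction.

Thus $W=([0,a_0]\times[0,b])\cup([0,a]\times[0,b_0])$ up to a null set, and $f(W)=Q_H(a,b,a_0,b_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmbip}]
A maximum matching gives $\kappa_H(n,m)\le m^\nu n^{h-2\nu}$. By K\"onig's theorem there is a vertex cover of size $\nu$. Assigning $m/n$ to its vertices and $n$ to all others gives equality.

(i) Lemma~\ref{lemL} gives $\Mbip\le\Lambda_H$. Let $(a,b,a_0,b_0)$ attain $\Lambda_H(n,m)$, with $a\le b$ by symmetry. Since $ab\ge m$, we have $a\ge m/n\to\infty$. Put $a'=\min\{\lceil a\rceil,\lfloor n/2\rfloor\}$ and $b'=n-a'$. Then $|a'-a|\le1$ and $a'b'\ge m$. Fix $0<\eta<1$, let $q=\lceil h/\eta\rceil$, and put
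\[
a_0'=\lceil(1-\eta)a_0\rceil+q,\qquad b_0'=\lceil(1-\eta)b_0\rceil+q .
\]
We have $a-(1-\eta)a_0=\eta a+(1-\eta)(a-a_0)$, and similarly for $b$. So for large $n$, each of the four classes of $L=L(a',b',a_0',b_0')$ has size at least $q$, and at least $1-\eta$ times the corresponding real size. It follows that $\Emb(H,L)\ge(1-\eta)^{2h}\Lambda_H(n,m)$. Since $a_0b_0\le m$,
\[
e(L)=(1-\eta)(m+\eta a_0b_0)+O(qn)\le(1-\eta^2)m+O(qn)\le m .
\]
Add edges between the two parts until there are exactly $m$, and let $\eta\to0$.

(ii) For a vertex cover $Z$ of size $\nu$, we have $|X\setminus Z|=|Y\cap Z|+|X|-\nu$ and $|Y\setminus Z|=|X\cap Z|+|Y|-\nu$. Put $y=a_0b/m$, so that $1-y=b_0(a-a_0)/m$. The term of $(X,Y,Z)$ in $Q_H$ then equals
\begin{equation}\label{eqterm}
m^\nu\,y^{|X\cap Z|}(1-y)^{|Y\cap Z|}\,(a-a_0)^{|X|-\nu}\,b^{|Y|-\nu}\,(1-b_0/b)^{|Y\setminus Z|}.
\end{equation}
For the upper bound, add $\lceil\eta n\rceil$ isolated vertices to each part of an extremal graph and apply Lemma~\ref{lemL}. Now $a_0,b_0\le m/(\eta n)$. Covers with more than $\nu$ vertices contribute $O_{H,\eta}((m/n)^{\nu+1}n^{h-\nu-1})=o(\kappa_H(n,m))$. By \eqref{eqterm}, the minimum covers contribute at most $C_B(H)m^\nu(a+b)^{h-2\nu}$. Let $\eta\to0$.

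For the lower bound, fix $x,y\in(0,1)$ and take $a=xn$, $b=(1-x)n$, $a_0=ym/b$ and $b_0=(1-y)m/(a-a_0)$. Then $a_0,b_0=o(n)$. Sum \eqref{eqterm}, apply (i), and take the supremum over $x$ and $y$.

(iii) The upper bound is Theorem~\ref{thmconst}, where $\alpha=h-\nu$. The blow-ups used for its lower bound leave at least $(\eta-o(1))n$ vertices unused. A bipartite graph on these vertices brings the number of edges up to exactly $m$.
\end{proof}

\section{Examples and concluding remarks}\label{secex}

\subsection{Three-graphs with many scales}

Let $H_k$ have vertices $v_{i,j}$ for $0\le i\le k$ and $j\in\mathbb Z_3$, and edges $\{v_{i-1,j},v_{i,j},v_{i,j+1}\}$ for $1\le i\le k$. Define $\gamma_0=0$ and $\gamma_i=(1-\gamma_{i-1})/2$. These are the distinct numbers $(1-(-1/2)^i)/3$.

Give the edges of level $i$ the weight $\lambda_i=\gamma_{k+1-i}$. This fractional matching saturates exactly the vertices with $i\ge1$, and it has the same total weight as the fractional cover $v_{i,j}\mapsto\gamma_i$. Hence $\nu^*=3\sum_i\gamma_i$. By complementary slackness, every minimum cover vanishes on level $0$ and has sum $1$ on every edge. Induction on $i$ shows that it equals the cover above. We claim that
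\[
C_S(H_k)=\prod_{i=1}^k(\gamma_i/\nu^*)^{3\gamma_i}.
\]
In a sparse kernel, let $x_i$ be the total weight of the ordered edges with exponents $(\gamma_{i-1},\gamma_i,\gamma_i)$, so that $3\sum_ix_i\le1$. We use Finner's inequality \cite{Finner}: for nonnegative functions $f_e$ of the coordinates in $e$, one has $\int\prod_ef_e^{\lambda_e}\le\prod_e(\int f_e)^{\lambda_e}$, provided that $\lambda$ is a fractional matching and each unsaturated coordinate has total mass at most $1$. It bounds the value of the kernel by $\prod_ix_i^{3\lambda_i}$, which is largest when $x_i=\lambda_i/\nu^*$.

Conversely, define $c_0=1$ and $c_{i-1}c_i^2=\lambda_i/\nu^*$. Take $q$ vertices of exponent $\gamma_i$ and weight $c_i/q$ on each level $i$, and all triples with one vertex on level $i-1$ and two on level $i$. As $q\to\infty$, the value of this kernel tends to $\prod_ic_i^3=\prod_i(\lambda_i/\nu^*)^{3\lambda_i}$. This proves the claim.

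Now let $W$ be a $\{0,1\}$-valued step function with at most $k$ steps and $\int W\le\beta<1$. Write the measures of the steps as powers of $\beta$. Each nonzero term of $t(H_k,W)$ then gives a fractional cover of $H_k$ with at most $k$ distinct values. After truncation at $1$, such covers form a compact set that misses the unique minimum cover. So $t(H_k,W)=O_k(\beta^{\nu^*+\delta})$ for some $\delta=\delta(k)>0$. Thus no fixed number of steps gives even the right order of magnitude for all $3$-graphs.

\subsection{Double stars}

Let $D_{p,q}$ be the double star with $p\ge2$ and $q\ge2$ leaves at its two centres. These are the counterexamples to the conjecture of \cite{GNPV} given in \cite{Zeng}. The two centres form the only minimum vertex cover, and the colour classes have sizes $p+1$ and $q+1$. Theorem~\ref{thmbip} gives
\[
C_B(D_{p,q})=\frac14\max_{0\le x\le1}\big(x^{p-1}(1-x)^{q-1}+x^{q-1}(1-x)^{p-1}\big).
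\]
In particular, $\Mbip(n,m,D_{p,p})=(2\cdot4^{-p}+o(1))m^2n^{2p-2}$ when $m/n\to\infty$ and $m/n^2\to0$. The extremal kernel has equal parts and spends half of its edges on the dominating vertices of each part.

\subsection{Concluding remarks}

Theorem~\ref{thmkernel} reduces each of the counting problems above, to any prescribed accuracy, to an optimization in boundedly many variables. It does not give a closed formula in general, and we have made no attempt to improve the doubly exponential bound. For induced copies one should not expect a finite kernel to be exactly optimal, since the extremal graphs for induced $5$-cycles are iterated blow-ups \cite{BHLP}. For non-induced copies we do not know the answer.

\begin{problem}
Let $r\ge3$. Allow the edges of a sparse kernel to be multisets, so that a class may span edges. Is the supremum $C_S(H)$ attained by a finite kernel for every $r$-graph $H$? In particular, is $C_S(H)$ always algebraic?
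\end{problem}

\end{document}
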